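# Rank is not O(degree × border rank)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico and Bernardi asked whether a form of degree $d$ and border Waring rank $r$ always has Waring rank at most $(r-1)d$. We give counterexamples for every $r\ge 6$. We then show that no bound $O(dr)$ holds, either for Waring rank or for tensor rank. For large $d$, a Kronecker power of the $d$-party W-state with border rank $r$ has tensor rank $\Omega(dr\sqrt{\log r})$. The previous best lower bound was $(d-o(1))r$. The proofs show that a short decomposition forces a certain finite scheme onto a reduced curve of small degree, and that no such curve exists.

## 1. Introduction

Tensors and forms are complex. We write $\mathrm R,\underline{\mathrm R}$ for tensor rank and border rank, and $\mathrm{WR},\underline{\mathrm{WR}}$ for Waring rank and border Waring rank.

### Previous results

Ballico and Bernardi [BB17, Question 1] asked whether every form $f$ of degree $d$ and border rank at least two satisfies
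$$\mathrm{WR}(f)\le(\underline{\mathrm{WR}}(f)-1)\,d.\tag{1}$$
This is called the Ballico–Bernardi conjecture in [DGIJL, Sh]. It holds for border rank at most 3 [BGI, LT], for border rank 4 [BB13], and for border rank 5 when $d\ge9$ [Ba]. For general border rank $r$, Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov [DGIJL] proved $\mathrm{WR}(f)\le4^rd$. Shpilka [Sh] improved this to $r^{10\sqrt r}d$.

Zuiddam [Zu] asked for the largest ratio $\mathrm R/\underline{\mathrm R}$ for tensors of order $d$. Let
$$W_d=e_1\otimes e_0\otimes\cdots\otimes e_0+\cdots+e_0\otimes\cdots\otimes e_0\otimes e_1.$$
Its Kronecker power $W_d^{\boxtimes n}$ has border rank $2^n$, and
$$d\,2^n-o(2^n)\le \mathrm R(W_d^{\boxtimes n})\le(n(d-1)+1)2^n .$$
The lower bound is Zuiddam's and improves [CCDJW]. The upper bound is due to Vrana and Christandl [VC]. Another family with ratio tending to $d$ is proposed in [GMLD]. To my knowledge, no ratio larger than $d$ was known, for tensors or for forms.

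### New results

**Theorem 1.** For every $n\ge200$ and all sufficiently large $d$,
$$\mathrm R(W_d^{\boxtimes n})\ \ge\ \tfrac1{100}\,\sqrt n\;d\,2^n .$$

This tensor is symmetric, and the associated form has border Waring rank $2^n$. Hence there is no constant $c$ such that $\mathrm R\le c\,d\,\underline{\mathrm R}$ for all tensors, or $\mathrm{WR}\le c\,d\,\underline{\mathrm{WR}}$ for all forms.

**Theorem 2.** For all $r\ge6$ and $d\ge2$ there is an explicit form $f$ of degree $d$ with $\underline{\mathrm{WR}}(f)=r$ and
$$r(d+1-r)\le\mathrm{WR}(f)\le r(d+1).$$
It violates (1) whenever $d>r(r-1)$.

For example, the form
$$z_0^{d-1}w_2+z_0^{d-2}(z_1w_1+z_2w_0)+z_0^{d-3}z_1^2w_0\tag{2}$$
has border rank 6 and rank at least $6d-30$, which exceeds $5d$ for $d\ge31$. Thus, in large degree, (1) holds for all forms of border rank $r$ exactly when $r\le5$.

Both theorems concern multiplication in finite algebras. Let $(A,\mathfrak m)$ be a commutative local Gorenstein $\mathbb C$-algebra of finite dimension $r\ge2$. Choose a functional $\lambda$ such that $(a,b)\mapsto\lambda(ab)$ is nondegenerate, and put
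$$T_d(A)(a_1,\dots,a_d)=\lambda(a_1\cdots a_d),\qquad f_d(A)(a)=\lambda(a^d).$$
Up to linear changes of coordinates, these do not depend on $\lambda$.

The kernels of the multiplication maps $\mu:\operatorname{Sym}^jA\to A$ define an embedding
$$Z=\operatorname{Spec}A\subset\mathbb P(A^*)=\mathbb P^{r-1}.$$
A *curve* will mean a reduced projective scheme of pure dimension one. It may be reducible. Let $e(A)$ be the least degree of a curve in $\mathbb P^{r-1}$ containing $Z$. Such curves exist: take sufficiently many general lines through the support of $Z$.

**Theorem 3.** For $d\ge2$ and every integer $0\le k\le e(A)$,
$$k(d+1-k)\le\mathrm{WR}(f_d(A))\le e(A)(d+1).$$
In particular, $\mathrm{WR}(f_d(A))/d\to e(A)$ as $d\to\infty$.

Put
$$A_n=\mathbb C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad\beta_n=\frac{(n-1)2^n}{12\sqrt n}.$$
We use the same name $A_n$ over other fields. Taking $\lambda$ to be the coefficient of $x_1\cdots x_n$ gives $T_d(A_n)=W_d^{\boxtimes n}$.

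**Theorem 4.** Let $K$ be algebraically closed of characteristic zero. Suppose a curve $C\subset\mathbb P^N_K$ contains a copy of $\operatorname{Spec}A_n$ that imposes independent conditions on linear forms. Then $\deg C\ge\beta_n$.

Theorems 3 and 4, with $k=\lceil\beta_n\rceil$, give an effective bound for forms:
$$\mathrm{WR}(f_d(A_n))\ge\beta_n(d-\beta_n).$$
Take the largest $n$ with $\beta_n\le d/2$. This gives, in every large degree $d$, a form with $\mathrm{WR}/\underline{\mathrm{WR}}=\Omega(d\sqrt{\log d})$.

The threshold for $d$ in Theorem 1 is not effective. Our results do not decide whether the ratio is unbounded for a fixed $d$, or whether rank is bounded by a polynomial in degree and border rank.

### Method

Bernardi, Gimigliano and Idà [BGI] bound rank by comparing two finite schemes. One is a nonreduced scheme $Z$ that witnesses the border rank. The other is the reduced set $S$ of a decomposition. Their union fails to impose independent conditions in degree $d$. If the union is small, much of it must lie on a line [BGI, Lemma 34], and this leads to a contradiction.

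We make the same comparison with arbitrary curves in place of lines. Theorem 4 then supplies the contradiction. A curve through $\operatorname{Spec}A_n$ must have a large singularity, and a Castelnuovo-type estimate leaves no room for that singularity in small degree.

Section 3 proves Theorem 4, Section 4 proves Theorems 2 and 3, and Section 5 proves Theorem 1. Section 5 is independent of Section 4.

## 2. Preliminaries

For $r\ge6$ put $B_r=\mathbb C[\tau^2,\tau^3]/(\tau^r)$. With $x=\tau^3$ and $y=\tau^2$,
$$B_r=\mathbb C[x,y]/(x^2-y^3,\ M_r),\tag{3}$$
where $M_r$ is a monomial of degree at least 3. Both $A_n$ and $B_r$ are local complete intersections, so they are Gorenstein.

**Lemma 5.** For $A=A_n$ or $B_r$ and $d\ge2$, we have $\underline{\mathrm R}(T_d(A))=\underline{\mathrm{WR}}(f_d(A))=\dim A$.

*Proof.* Replace the equations $x_i^2=0$ by $x_i^2=\varepsilon$, or $\tau^r=0$ by $\tau^r=\varepsilon$. This gives an algebra that is free over $\mathbb C[\varepsilon]$, of rank $2^n$ or $r$. For $\varepsilon\ne0$ its fibre is a product of copies of $\mathbb C$. Computed in such a fibre, $\lambda(a^d)$ is a linear combination of $\dim A$ powers of linear forms. Let $\varepsilon\to0$ to get the upper bounds.

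Conversely, nondegeneracy of $\lambda$ gives a flattening of rank $\dim A$. ∎

**Lemma 6.** Let $\Gamma$ be a set of $e$ distinct points in a projective space, and let $q\ge1$. There is a linear subspace $\Lambda$ of vector dimension at most $e/q$ with the following property. For each $\gamma\in\Gamma\setminus\Lambda$, some form of degree $2q-1$ vanishes on $\Gamma\setminus\{\gamma\}$ but not at $\gamma$.

*Proof.* Successively remove maximal linearly independent subsets $\Gamma_1,\dots,\Gamma_q$ from $\Gamma$. Their sizes are nonincreasing. So $\Lambda=\langle\Gamma_q\rangle$ has vector dimension at most $e/q$. It contains every point outside $\Gamma_1\cup\dots\cup\Gamma_{q-1}$.

Let $\gamma\notin\Lambda$. One hyperplane avoiding $\gamma$ contains $\Lambda$. Each set $\Gamma_i\setminus\{\gamma\}$ is covered by two hyperplanes avoiding $\gamma$. This is clear if $\gamma$ is outside its span. Otherwise choose a point $b$ occurring in the unique expression of $\gamma$ in terms of that set, and cover $b$ and the remaining points separately. Multiply the resulting $1+2(q-1)$ linear forms. ∎

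For subspaces $U,V$ of an algebra, $UV$ denotes the span of all products $uv$.

**Lemma 7.** Let $U$ be a finite-dimensional $K$-subspace of a $K(t)$-algebra. Put $U^{(k)}=U+tU+\dots+t^kU$. The numbers $\dim_K U^{(k+1)}/U^{(k)}$, for $k\ge0$, are nonincreasing, and each is at least $\dim_{K(t)}K(t)U$.

*Proof.* Multiplication by $t$ maps each quotient onto the next. Also $\dim_KU^{(k)}\ge(k+1)\dim_{K(t)}K(t)U$ for every $k$. ∎

We will use smooth projective curves that may be disconnected. For an effective divisor $D$ on such a curve, the Riemann–Roch space satisfies
$$\dim\mathcal L(D)\le\deg D+\#\{\text{components}\}.\tag{4}$$

## 3. Curves through $\operatorname{Spec}A_n$

We prove Theorem 4. Put $A=A_n$ and $e=\deg C$, and let $p$ be the support of $\operatorname{Spec}A$. Choose a hyperplane at infinity that avoids $p$ and contains no component of $C$.

Let $Q$ be the affine coordinate ring of $C$, let $F$ be its total ring of fractions, and let $V\subset Q$ be the space of affine linear functions. By hypothesis there is a homomorphism $\pi:Q\to A$ with $\pi(V)=A$.

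Choose a general $t\in V$, and let $D$ be its pole divisor on the normalization of $C$. Then
$$V\subset\mathcal L(D),\qquad \deg D=\dim_{K(t)}F=e,\qquad F=K(t)[V].$$
Fix an integer $q\ge1$ and put $k=2q-1$.

**Step 1. Discard components with small span.** Let $\Omega$ be an algebraic closure of $K(t)$. Let $\Gamma$ be the set of the $e$ homomorphisms $F\to\Omega$ over $K(t)$, so that $\Omega\otimes_{K(t)}F=\Omega^\Gamma$. Their restrictions to $V$ are distinct and send $1$ to $1$. They therefore give $e$ distinct points of a projective space over $\Omega$.

Call a point *separated* if its indicator function lies in the $\Omega$-span of $V^k$. The set of separated points is Galois invariant. Hence $F=F'\times F''$, where $F'$ corresponds to the separated points and $F''$ to the others. Either factor may be zero. Let $V',V''$ be the images of $V$ in these factors. The definition of $F'$ and Lemma 6 give
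$$K(t)(V')^k=F',\qquad\dim_{K(t)}K(t)V''\le e/q.\tag{5}$$

It follows that
$$\dim_KV''\le2e/q.\tag{6}$$
Indeed, for general $c\in K$ the fibre $t=c$ is reduced, and the restriction of $V''$ to it has dimension at most $e/q$. Suppose $v\in V''$ vanishes on two such fibres, $t=c_1$ and $t=c_2$. Then $v/((t-c_1)(t-c_2))$ has no poles and vanishes along $D$ on each component. So it is zero, which proves (6).

Let $\mathfrak b',\mathfrak b''$ be the kernels of $Q\to F'$ and $Q\to F''$, and put $J=\pi(\mathfrak b')$. By (6) and $\pi(V)=A$, the ideal $\pi(\mathfrak b'')$ has codimension at most $2e/q$ in $A$. It annihilates $J$, because $\mathfrak b'\mathfrak b''=0$. Nondegeneracy of $\lambda$ gives
$$\dim J\le2e/q.\tag{7}$$
The ring $Q'=Q/\mathfrak b'$ surjects onto $A/J$.

**Step 2. Bound the singularities from above.** Let $D'$ be the part of $D$ belonging to $F'$, and put $e'=\deg D'$. By (5) and Lemma 7,
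$$\dim(V')^j\ge(j-k)e'\qquad(j\ge k).$$
By (4), $\dim\mathcal L(jD')\le(j+1)e'$. The normalization $\widetilde Q'$ of $Q'$ is the increasing union of the spaces $\mathcal L(jD')$, and $(V')^j\subset Q'\cap\mathcal L(jD')$. Therefore
$$\dim\widetilde Q'/Q'\le(k+1)e'\le2qe.\tag{8}$$

**Step 3. Bound the singularity from below.** We claim that
$$\dim\widetilde Q'/Q'\ \ge\ \sum_{j\ge1}\dim\,(\mathfrak m^{2j}+J)/J.\tag{9}$$
The argument is a filtration count of the kind used for Hilbert coefficients by Huckaba and Marley [HM].

We may assume $J\ne A$. Let $O$ be the local ring of $Q'$ at $p$, let $\widetilde O$ be its normalization, and let $\mathfrak a=\ker(O\to A/J)$. Choose $g\in\mathfrak a$ having, on every branch at $p$, the least vanishing order among elements of $\mathfrak a$. This is possible because $K$ is infinite and there are finitely many branches. These orders are finite, since $\mathfrak a$ has finite colength.

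Lift $x_i$ to $\xi_i\in O$. Since $\xi_i^2\in\mathfrak a$, we have $2\operatorname{ord}\xi_i\ge\operatorname{ord}g$ on every branch. So every monomial of degree at least $2j$ in the $\xi_i$ lies in $g^j\widetilde O$.

Put $E_j=\{y\in\widetilde O:g^jy\in O\}$. Then $O=E_0\subset E_1\subset\cdots\subset\widetilde O$. For $j\ge1$, consider the map
$$E_j\to A/J,\qquad y\mapsto g^jy\bmod\mathfrak a.$$
It kills $E_{j-1}$, and its image contains $(\mathfrak m^{2j}+J)/J$. Summing $\dim E_j/E_{j-1}$ proves (9).

**Step 4. Compare the bounds.** We have
$$\sum_{j\ge1}\dim\mathfrak m^{2j}=\sum_{I\subset\{1,\dots,n\}}\lfloor|I|/2\rfloor=(n-1)2^{n-2}.$$
At most $n/2$ terms on the left are nonzero. So (7), (8) and (9) give
$$(n-1)2^{n-2}\le(2q+n/q)\,e.$$
For $q=\lfloor\sqrt n\rfloor$ we have $\sqrt n/2\le q\le\sqrt n$, and hence $2q+n/q\le3\sqrt n$. Thus $e\ge\beta_n$. ∎

## 4. Waring rank

For a finite reduced set $S$ in projective space, let $h_S$ be its Hilbert function and put $\delta_j=h_S(j)-h_S(j-1)$. Then $\delta_j\ge0$ and $\sum_j\delta_j=|S|$. We use three known facts.

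- If $\delta_j\le j$, then $\delta_{j+1}\le\delta_j$. This is Macaulay's growth bound.
- If $\delta_j=0$, then $I(S)$ is generated in degrees at most $j$. This follows from Castelnuovo–Mumford regularity.
- If $0<\delta_j=\delta_{j+1}\le j$, then $I(S)_{\le j}$ generates the ideal of a reduced one-dimensional scheme of degree $\delta_j$, possibly with isolated points. This is due to Bigatti, Geramita and Migliore [BGM, Theorem 3.6].

*Proof of Theorem 3.* Put $e=e(A)$. By polarization, a Waring decomposition of $f_d(A)$ expresses the functional $\lambda\circ\mu$ on $\operatorname{Sym}^dA$ as a combination of evaluations at points.

Let $C\supset Z$ be a curve of degree $e$. The functional $\lambda\circ\mu$ vanishes on $I(C)_d$. Since $C$ is reduced, it is a combination of at most $h_C(d)$ evaluations at points of $C$. By (4), $h_C(d)\le e(d+1)$. This use of curves for upper bounds also appears in [BGI, BB17].

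For the lower bound, let $S$ be the point set of a decomposition. Take $g\in I(S)_j$ with $j\le d-1$. Multiply $g$ in $\operatorname{Sym}A$ by an arbitrary $a\in A$ and by $d-j-1$ copies of $1\in A$. This gives $\lambda(\mu(g)a)=0$, so $\mu(g)=0$. Hence
$$I(S)_{\le d-1}\subset I(Z).\tag{10}$$

We claim that $\delta_j\ge\min(e,j+1,d-j)$ for $0\le j\le d-1$. Suppose $s=\delta_j$ is smaller. The sequence is then nonincreasing from $j$ onward. So there is an $i$ with
$$j\le i\le j+s\le d-1,\qquad\delta_i=\delta_{i+1}\le s\le i.$$

If $\delta_i=0$, then (10) gives $Z\subset S$. This is impossible because $Z$ is nonreduced. If $\delta_i>0$, then (10) puts $Z$ on a reduced one-dimensional scheme of degree less than $e$. Being connected and nonreduced, $Z$ lies on the union of its one-dimensional components. This contradicts the definition of $e$, and the claim follows.

For $k\le e$ we conclude that
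$$|S|\ge\sum_{j=0}^{d-1}\min(k,j+1,d-j)\ge\sum_{i=1}^k(d+2-2i)=k(d+1-k).\qquad∎$$

*Proof of Theorem 2.* Take $f=f_d(B_r)$. By Lemma 5 and Theorem 3, it suffices to prove $e(B_r)=r$.

The scheme $Z=\operatorname{Spec}B_r$ is a Cartier divisor of degree $r$ on the cuspidal cubic $E$, which has arithmetic genus one. Choose a nontrivial line bundle $M$ of degree zero on $E$. Then $H^0(M)=H^1(M)=0$. So the very ample bundle $M(Z)$ satisfies $H^0(E,M(Z))\cong H^0(Z,M(Z)|_Z)$. It embeds $E$ in $\mathbb P^{r-1}$ as a curve of degree $r$ containing $Z$ in its standard embedding. Thus $e(B_r)\le r$.

Now suppose a curve $C\supset Z$ has degree at most $r-1$. Discard the components that miss the support $p$ of $Z$, and take $p$ as the origin of an affine chart. The spans $\Lambda_i$ of the remaining components $C_i$ together span $\mathbb C^{r-1}$. Therefore
$$r-1\le\sum\dim\Lambda_i\le\sum\deg C_i\le r-1.$$
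So $\mathbb C^{r-1}=\bigoplus\Lambda_i$, and each $C_i$ is a rational normal curve in its span.

Choose a linear function $u_i$ that factors through the projection to $\Lambda_i$ and is a local parameter on $C_i$. Near $p$ on $C$, every linear function factoring through that projection is a multiple of $u_i$. Hence the $u_i$ generate the maximal ideal of $\mathcal O_{C,p}$. Also $u_iu_j=0$ on $C$ for $i\ne j$.

It follows that $B_r$ has two elements with product zero that form a basis of $\mathfrak m/\mathfrak m^2$. By (3), the product of their linear parts is a multiple of $x^2$. This is impossible for two independent linear forms. Thus $e(B_r)=r$. ∎

For $r=6$ we have $B_6=\mathbb C[x,y]/(x^2,y^3)$. Take the coefficient of $xy^2$ in
$$(z_0+z_1y+z_2y^2+w_0x+w_1xy+w_2xy^2)^d$$
and rescale the variables to obtain (2).

The schemes $Z\subset E$ are limits of the reduced divisors $\tau^r=\varepsilon$. So these examples also give negative answers to Questions 2 and 3 of [BB17], which replace border rank by smoothable rank.

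## 5. Tensor rank

An arbitrary tensor decomposition uses different linear forms in each position, so Section 4 does not apply to it. We instead extract a curve from a sequence of decompositions of growing order.

Let $n\ge4$, $A=A_n$ and $\rho(d)=\mathrm R(T_d(A))$.

**Proposition 8.** Let $e$ be an integer greater than $\liminf_d\rho(d)/d$. Over some algebraically closed extension of $\mathbb C$, there is a curve of degree at most $e$ containing a copy of $\operatorname{Spec}A_{n-3}$ that imposes independent conditions on linear forms.

Together with Theorem 4, this gives
$$\liminf_{d\to\infty}\frac{\rho(d)}d\ \ge\ \beta_{n-3}-1=\frac{(n-4)2^n}{96\sqrt{n-3}}-1.$$
For $n\ge200$ the right side exceeds $\sqrt n\,2^n/100$. So Proposition 8 implies Theorem 1. We prove it in five steps.

### Step 1. Choose extremal decompositions

The sequence $\rho(d)-ed$ is unbounded below. It therefore has infinitely many record minima. At each of them,
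$$\rho(d)-\rho(d-k)\le ek\qquad(0\le k\le d-2).\tag{11}$$
For such a $d$, take a minimal decomposition
$$\lambda(a_1\cdots a_d)=\sum_{s\in S}w_s\prod_i\alpha_i(a_i)(s),\tag{12}$$
where the maps $\alpha_i:A\to\mathbb C^S$ are linear.

We may assume $\alpha_i(1)=1$. To arrange this, choose units $u_i$ with $\alpha_i(u_i)$ nowhere zero and replace $\alpha_i(a)$ by $\alpha_i(u_ia)/\alpha_i(u_i)$. This changes the weights $w_s$ and replaces $\lambda$ by another nondegenerate functional.

For a set $I$ of positions, let $\alpha_I:A^{\otimes I}\to\mathbb C^S$ be the product of the $\alpha_i$, and let $V_I$ be its image. Write $V_i=V_{\{i\}}$, and let $\mu:A^{\otimes I}\to A$ be multiplication. Note that $V_I\subset V_J$ when $I\subset J$.

For $|I|\le d-2$, the classical substitution method gives two facts.

**(a)** If $\mu(u)$ is a unit, then $\alpha_I(u)$ has at most $e|I|$ zeros.

Indeed, contracting (12) with $u$ gives a tensor equivalent to $T_{d-|I|}(A)$. Each zero removes one summand, so (11) applies.

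**(b)** $\dim V_I\le e|I|+1$.

Among the functionals $u\mapsto\alpha_I(u)(s)$, choose $\dim V_I-1$ independent ones whose span does not contain the nonzero functional $u\mapsto\mu(u)\bmod\mathfrak m$. Some $u$ in their common kernel has $\mu(u)$ a unit. Apply (a).

### Step 2. Discard functions with small support

For each $m$, choose $d=d_m\ge m+3$ satisfying (11) and large enough for the following. By (b) and Ramsey's theorem, there are $m+1$ positions such that, for subsets $I$ of them, $\dim V_I$ depends only on $|I|$. Relabel these positions $0,\dots,m$. Put
$$t=\alpha_0(x_n),\qquad S_m'=\{s\in S:t(s)\ne0\}.$$

**(c)** Let $I\subset\{1,\dots,m\}$ and $d\ge|I|+b+3$. If $\alpha_I(u)$ is nonzero at no more than $b$ points of $S_m'$, then $\mu(u)\in(x_{n-1},x_n)$.

To see this, insert $u$ in the positions $I$ of (12), and insert $x_n$ in position $0$. At most $b$ summands survive. Consider each surviving summand $s$ in turn. If there are an unused position $j$ and an element $a\in\mathfrak m$ with $c=\alpha_j(a)(s)\ne0$, insert the unit $a-c$ in position $j$. This kills $s$.

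Each summand left after this process vanishes on $\mathfrak m$ in every unused position. Insert $x_{n-1}$ in one such position to kill them all. At least one position is still free. Nondegeneracy of $\lambda$ gives $\mu(u)x_{n-1}x_n=0$, which proves (c).

### Step 3. Pass to a limit

Fix a nonprincipal ultrafilter on the set of integers $m$. Let $K$ be the corresponding ultrapower of $\mathbb C$. It is an algebraically closed field. From now on, $A$ and its quotients are taken over $K$.

Form the ultraproduct of the algebras $\mathbb C^{S_m'}$. Let $\mathcal B$ be its quotient by the ideal of elements represented by functions whose supports have bounded size. The $K$-algebra $\mathcal B$ is reduced, because taking a power of a function does not change its support.

We obtain $K$-linear maps $\alpha_i:A\to\mathcal B$ for all $i\ge0$. We keep the notation $t$ and $V_I$, where $I$ is always finite. They have the following properties.

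**(P1)** The element $\alpha_i(a)$ is invertible for every unit $a\in A$. Also $t-c$ is invertible for every $c\in K$. Thus $\mathcal B$ is a $K(t)$-algebra.

This follows from (a) and the definition of $S'_m$.

**(P2)** For $I\subset\{1,2,\dots\}$ there are compatible linear maps $\pi:V_I\to A_{n-2}$ with
$$\pi\Big(\prod_{i\in I}\alpha_i(a_i)\Big)=\prod_{i\in I}a_i\bmod(x_{n-1},x_n).$$

They are well defined by (c). In particular $\mathcal B\ne0$, since $\pi(1)=1$.

**(P3)** For infinitely many $k$, we have $\dim V_JV_j/V_J\le e$ whenever $|J|=k$ and $j\notin J$.

Indeed, before restricting to $S'_m$ and taking the quotient, the spaces $V_J$ with $|J|=k$ have a common dimension $h(k)\le ek+1$. So $h(k+1)-h(k)\le e$ infinitely often. Passing to a quotient cannot increase $\dim V_JV_j/V_J$.

Any $I$ not containing $j$ can be enlarged to a set $J$ as in (P3). Lemma 7 then gives
$$\dim_{K(z)}K(z)V_I\le e\qquad(j\notin I,\ z\in V_j),\tag{13}$$
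provided the ambient algebra is a $K(z)$-algebra. The same argument works after restricting to an infinite set of indices, to a subalgebra containing the corresponding $V_i$, or to a quotient algebra.

### Step 4. Find the function ring of a curve

By (13), we can choose $I_0\subset\{1,2,\dots\}$ maximizing $\dim_{K(t)}K(t)V_{I_0}$. Let $P$ be the set of positive integers outside $I_0$. The space $K(t)V_{I_0}$ contains $1$ and is stable under every $V_j$ with $j\in P$. So it contains
$$F_0=K(t)[V_j:j\in P].$$
Thus $F_0$ is a finite reduced $K(t)$-algebra, that is, a finite product of function fields of curves.

Shrink $P$ to an infinite subset so that, on each factor of $F_0$, either every $V_j$ consists of constants or none does. On a factor of the first kind we have $\alpha_j(\mathfrak m)=0$. Indeed, $\alpha_j(a)-c$ is invertible in $\mathcal B$ for $a\in\mathfrak m$ and $c\ne0$, by (P1).

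Let $F_1$ be the product of the factors of the second kind. Suppose $I\subset P$ and $v\in V_I$ has zero image in $F_1$. Then $v\alpha_j(x_{n-2})=0$ for $j\in P\setminus I$. By (P2), $\pi(v)x_{n-2}=0$, so $\pi(v)\in(x_{n-2})$.

We may therefore replace all $V_I$ by their images in $F_1$. Property (P2) still holds, now with values in $A_{n-3}$. In particular $F_1\ne0$.

For each $j\in P$, choose a general $t_j\in V_j$. It is nonconstant on every factor, and at every place its pole order is the largest occurring in $V_j$. The algebra $F_1$ is finite over $K(t_j)$.

Let $G_N$ be the smallest $K$-subalgebra of $F_1$ that contains all $V_i$ with $i\in P$, $i\ge N$, and is closed under inverting units of $F_1$. For any $j\in P$ with $j\ge N$, it is the $K(t_j)$-algebra generated by these $V_i$.

**The decreasing sequence $G_N$ stabilizes.** Otherwise there are indices $i_1<\dots<i_e$ in $P$ and elements $v_a\in V_{i_a}\setminus G_{i_a+1}$. Take $j\in P$ with $j>i_e$. Then $G_{i_a+1}$ contains $K(t_j)$ and $v_{a+1},\dots,v_e$, but not $v_a$. So $1,v_e,\dots,v_1$ are independent over $K(t_j)$. This contradicts (13).

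Let $F$ be the stable value. Remove finitely many indices from $P$ so that all remaining $V_j$ lie in $F$. Every tail of $P$ generates $F$ in the above sense, and finitely many indices of that tail suffice. Choose disjoint finite sets $I_1,\dots,I_e\subset P$, each generating $F$. Put $U_0=V_{I_1\cup\dots\cup I_e}$.

For any other $j\in P$, consider the increasing spaces
$$K(t_j)V_{I_1\cup\dots\cup I_a}\qquad(0\le a\le e).$$
By (13), their dimensions over $K(t_j)$ lie between $1$ and $e$. So two consecutive ones coincide. That space contains $1$ and is stable under all $V_i$ with $i$ in some $I_a$. It therefore equals $F$. Hence
$$K(t_j)U_0=F,\qquad e_j:=\dim_{K(t_j)}F\le e.\tag{14}$$

Let $X$ be the smooth projective curve, possibly disconnected, with ring of rational functions $F$. The pole divisor $D_j$ of $t_j$ on $X$ has degree $e_j$, and $V_j\subset\mathcal L(D_j)$.

### Step 5. Put the finite scheme on the curve

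So far $\pi$ is defined only on products that use each position once. We now extend it to a ring homomorphism on $K[V_j]$ for a suitable $j$.

Enumerate the indices of $P$ outside $I_1\cup\dots\cup I_e$ as $j_1,j_2,\dots$, and put $U_k=U_{k-1}V_{j_k}$. By (14) and Lemma 7,
$$\dim U_k/U_{k-1}\ \ge\ \dim\,(U_{k-1}+t_{j_k}U_{k-1})/U_{k-1}\ \ge\ e_{j_k}.\tag{15}$$

Choose an effective divisor $D$ with $U_0\subset\mathcal L(D)$. Then $U_k\subset\mathcal L(D+D_{j_1}+\dots+D_{j_k})$. By (4),
$$\dim U_k\le e_{j_1}+\dots+e_{j_k}+O(1),$$
with a constant independent of $k$. So both inequalities in (15) are equalities for some $k$.

Fix such a $k$, and write $U=U_{k-1}$, $j=j_k$ and $z=t_j$. Then
$$UV_j=U+zU,\qquad\dim\,(U+zU)/U=e_j=\dim_{K(z)}K(z)U.$$
By Lemma 7, every successive quotient of the filtration $U+zU+\dots+z^lU$ has dimension $e_j$. So multiplication by $z$ maps each one isomorphically onto the next.

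Choose $u_1,\dots,u_{e_j}\in U$ such that the $zu_a$ form a basis of $(U+zU)/U$. Then
$$M:=K[z]U=U\oplus\bigoplus_{l\ge1}\bigoplus_{a}K z^lu_a .$$
The space $M$ contains $1$ and is stable under $V_j$. Hence it contains the ring $K[V_j]$.

Define a linear map $\Pi:M\to A_{n-3}$ by
$$\Pi|_U=\pi,\qquad\Pi(z^lu_a)=\pi(z)^l\pi(u_a).$$
The space $U$ does not use position $j$. So (P2) gives $\pi(vu)=\pi(v)\pi(u)$ for $v\in V_j$ and $u\in U$. Hence $\Pi=\pi$ on $UV_j=U+zU$. It follows that $\Pi(zy)=\pi(z)\Pi(y)$ for $y\in U$, and by definition the same holds on the other summands of $M$. Consequently,
$$\Pi(v\,z^lu)=\pi(z)^l\pi(vu)=\pi(v)\,\Pi(z^lu)\qquad(v\in V_j,\ u\in U).$$
Thus $\Pi$ restricts to a ring homomorphism $K[V_j]\to A_{n-3}$. It is surjective already on $V_j$.

Let $C$ be the image of $X$ under the linear system $V_j\subset\mathcal L(D_j)$. No component of $X$ is contracted, so $C$ is a curve of degree at most $e_j\le e$. Its affine coordinate ring is $K[V_j]$. The homomorphism $\Pi$ embeds $\operatorname{Spec}A_{n-3}$ in $C$. Surjectivity on $V_j$ says that this subscheme imposes independent conditions on linear forms. This proves Proposition 8 and Theorem 1. ∎
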